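\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\de}{\partial}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\contr}{\mathbin{\lrcorner}}

\begin{document}

\title{Semiregularity and obstructions via logarithms of local equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, in characteristic $0$, all obstructions to embedded
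deformations of a local complete intersection in a smooth variety are killed by
the semiregularity map with values in truncated de Rham cohomology. The proof
uses the \v{C}ech description of local cohomology, Noether normalization and one
identity between logarithmic forms.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $\K$ of characteristic $0$, a smooth variety
$X$ over $\K$ and a closed subscheme $Z\subset X$ which is a local complete
intersection of codimension $p\ge 1$. The obstructions to deforming $Z$ inside
$X$ lie in the first cohomology group of the normal bundle $N_{Z|X}$. Bloch's
\emph{semiregularity map} \cite{Bl} is the composition
\[
\pi\colon H^1(Z,N_{Z|X})\xrightarrow{\contr\{Z\}}
H^1(X,\sH^p_Z(\Omega^{p-1}_X))=H^{p+1}_Z(X,\Omega^{p-1}_X)
\to H^{p+1}(X,\Omega^{p-1}_X),
\]
where the first arrow is the contraction with the cycle class
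$\{Z\}\in\Gamma(X,\sH^p_Z(\Omega^p_X))$, written out in
\eqref{eq.contraction} below.

For $X$ projective, Bloch showed that $\pi$ kills a class of obstructions which
includes the curvilinear ones. Arbitrary obstructions were treated by Manetti
\cite{Ma} for submanifolds of compact K\"ahler manifolds. Iacono and Manetti
\cite{IM} then treated the case where $Z$ is the zero scheme of a section of a
rank $p$ bundle on a neighbourhood of $Z$, by means of DG-schemes and
$L_\infty$ morphisms. The bundle was removed by Pridham \cite{Pr}, using derived
moduli of perfect complexes and Goodwillie's theorem on cyclic homology. Another
proof, for complex projective $X$, was given by Bandiera, Lepri and Manetti
\cite{BLM}, who build $L_\infty$ morphisms from Chern--Simons classes of curved
DG-algebras. These two papers deal with the more general semiregularity maps of
Buchweitz and Flenner, and reach Bloch's map through the comparison theorem of
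\cite{BF}.

Our purpose is to prove the main theorem of \cite{IM} directly from the \v{C}ech
cocycle that defines the obstruction. A zero scheme of the expected codimension
in a smooth variety is a local complete intersection, and we need no other
property of $Z$. Denote by $\Omega^{<p}_X$ the complex
$\Omega^0_X\xrightarrow{d}\cdots\xrightarrow{d}\Omega^{p-1}_X$, and by $\tau$
the map induced by the inclusion of its last term.

\begin{maintheorem}
For $Z\subset X$ as above, every obstruction to infinitesimal embedded
deformations of $Z$ in $X$ belongs to the kernel of
\[
H^1(Z,N_{Z|X})\xrightarrow{\ \pi\ }H^{p+1}(X,\Omega^{p-1}_X)
\xrightarrow{\ \tau\ }\HH^{2p}(X,\Omega^{<p}_X).
\]
\end{maintheorem}

Suppose that the Hodge--de Rham spectral sequence of $X$ degenerates at $E_1$,
as it does for $X$ proper \cite{DI}. The projection
$\Omega^*_X\to\Omega_X^{<p}$ is surjective on $E_1$ terms, so the spectral
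sequence of $\Omega^{<p}_X$ degenerates too and its edge map $\tau$ is
injective.

\begin{maincor}
If the Hodge--de Rham spectral sequence of $X$ degenerates at $E_1$, then every
obstruction belongs to the kernel of $\pi$.
\end{maincor}

Put $\sK^j=\sH^p_Z(\Omega^j_X)$. The proof consists of two observations.
\begin{enumerate}
\item The complex $(\sK^*,d)$ is exact in degrees $<p$. Hence, on cohomology
with support in $Z$, the map $\tau$ is simply
$d\colon H^1(X,\sK^{p-1})\to H^1(X,d\sK^{p-1})$.
\item Taking logarithms of local equations shows that the cycle class of a local
deformation of $Z$ differs from $\{Z\}$ by an exact form. These differences form
a $0$-cochain in $d\sK^{p-1}$, whose coboundary is the image of the obstruction
cocycle.
\end{enumerate}

The ingredients are classical, and only their combination is offered as new.
Cycle classes of deformations in local cohomology go back to \cite{Bl} and are
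the basis of \cite{An}; their first order variation is also computed in
\cite{Ya}. The exactness in (1) is a form of the vanishing of de Rham cohomology
with support in $Z$ in degrees $<2p$, cf.\ \cite{HaDR}. We prove it by a
standard device from the theory of modules over the Weyl algebra, cf.\
\cite[Section 7]{Pu}. The use of a logarithm together with a linear splitting of
the small extension comes from Mumford's treatment of curves on a surface
\cite[Lecture 23]{Mu}, and our argument can be read as its extension to higher
codimension. The choice of the target $\HH^{2p}(X,\Omega_X^{<p})$ is that of
\cite{BF,IM}. We do not consider deformations of sheaves, as in \cite{Pr,BLM},
or of $X$, as in \cite{Pr}.

\subsection*{Content of the paper}
Section~\ref{sec.review} recalls the definitions involved in the statement.
Observations (1) and (2) are the subject of Sections~\ref{sec.derham}
and~\ref{sec.cycle}, and they are put together in Section~\ref{sec.proof}.

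\subsection*{Notation}
Tensor products are over $\K$, and $n=\dim X$. The letters $A,B$ denote local
Artin $\K$-algebras with residue field $\K$ and maximal ideals $\mm_A,\mm_B$. A
\emph{small extension} is a surjection $B\to A$ whose kernel $I$ satisfies
$\mm_BI=0$. The differential $d$ is extended $A$-linearly to
$\Omega^*_X\otimes A$. A \emph{chart} is an affine open subset $V=\Spec P$ of
$X$ together with a regular sequence $f=(f_1,\dots,f_p)$ generating the ideal
$J\subset P$ of $Z\cap V$. Sheaves on $X$ supported on $Z$ are identified with
sheaves on $Z$.

\section{Review of embedded deformations and local cohomology}\label{sec.review}

\subsection{Obstructions}
A \emph{deformation} of $Z$ over $A$ in an open subset $V\subset X$ is a closed
subscheme $W\subset V\times\Spec A$, flat over $A$, with closed fibre $Z\cap V$.
In a chart, the deformations are exactly the subschemes defined by liftings
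$F_1,\dots,F_p\in P\otimes A$ of $f_1,\dots,f_p$. For this and for what follows,
see \cite[Sections 6 and 9]{HaDT}.

Let $B\to A$ be a small extension with kernel $I$, and let $W,W'$ be
deformations over $B$ with the same restriction to $A$. In a chart they have
equations $F_k$ and $F_k+g_k$ respectively, with $g_k\in P\otimes I$. The rule
$f_k\mapsto g_k \bmod J$ defines a section of $N_{Z|X}\otimes I$, which is
independent of the choices and is denoted by $W'-W$.

Given a deformation $Z_A$ in $X$ over $A$, cover $Z$ by charts $V_i$. By lifting
equations, extend $Z_A$ in each $V_i$ to a deformation $W_i$ over $B$. The
\emph{obstruction} to extending $Z_A$ to $B$ is the class
\begin{equation}\label{eq.ob}
\ob(Z_A,B)\in H^1(Z,N_{Z|X})\otimes I
\quad\text{of the cocycle}\quad \nu_{ij}=W_j-W_i.
\end{equation}
For $I\cong\K$ these are the obstructions of the Main Theorem.

\subsection{Local cohomology}\label{subsec.local}
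We refer to \cite{Gr} for the following facts. The sheaves
$\sH^q_Z(\Omega^j_X)$ are quasi-coherent. They vanish for $q\ne p$, because
$\Omega^j_X$ is locally free and $Z$ is locally defined by a regular sequence of
length $p$. The differential $d$ makes the sheaves $\sK^j=\sH^p_Z(\Omega^j_X)$
into a complex, and $d\sK^{p-1}\subset\sK^p$ denotes the image \emph{sheaf}.

Let $V=\Spec P\subset X$ be open, and let $H_1,\dots,H_r\in P\otimes A$ have
$Z\cap V$ as their set of common zeros. The open sets $\{H_i\neq0\}$ cover
$V\setminus Z$, and $\Gamma(V,\sK^j)\otimes A$ is the $p$-th cohomology group of
the augmented \v{C}ech complex
\begin{equation}\label{eq.cech}
\Omega^j_P\otimes A\to\bigoplus_i(\Omega^j_P\otimes A)_{H_i}\to
\bigoplus_{i_1<i_2}(\Omega^j_P\otimes A)_{H_{i_1}H_{i_2}}\to\cdots,
\end{equation}
which starts in degree $0$. This identification commutes with $d$, with
shrinking $V$ and with passing to a subcover.

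In particular, when $r=p$, every form
$\omega\in(\Omega_P^j\otimes A)_{H_1\cdots H_p}$ has a class
$[\omega]_H\in\Gamma(V,\sK^j)\otimes A$. The class is zero if $\omega$ can be
written with some $H_k$ missing from the denominator. The map $[-]_H$ depends
only on the ordered cover, hence only on the reduction of $H$ modulo $\mm_A$.

In a chart, the cycle class and its contraction with a section $\nu$ of
$N_{Z|X}$ are
\begin{equation}\label{eq.contraction}
\begin{split}
\{Z\}&=\left[\frac{df_1\wedge\dots\wedge df_p}{f_1\cdots f_p}\right]_f,\\
\nu\contr\{Z\}&=\left[\sum_{k=1}^p(-1)^{k-1}g_k\,
\frac{df_1\wedge\dots\wedge\widehat{df_k}\wedge\dots\wedge df_p}
{f_1\cdots f_p}\right]_f,
\end{split}
\end{equation}
where $g_k\in P$ is any representative of $\nu(f_k)\in P/J$.

\section{The de Rham complex of local cohomology}\label{sec.derham}

\begin{lemma}\label{lem.exact}
The sequence of sheaves
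$0\to\sK^0\xrightarrow{d}\cdots\xrightarrow{d}\sK^{p-1}\xrightarrow{d}\sK^p$
is exact.
\end{lemma}

\begin{proof}
It is enough to prove exactness on sections over a chart $V=\Spec P$ on which
there are functions $x_1,\dots,x_n$ whose differentials form a basis of
$\Omega^1_P$. The closure of the image of $Z\cap V$ under
$x\colon V\to\mathbb{A}^n$ has dimension at most $n-p$. By Noether
normalization, after a linear change of the $x_i$ it is finite over the space of
the last $n-p$ coordinates. Thus, for every $k\le p$, the ideal $J$ contains a
polynomial $h_k\in\K[x_{p+1},\dots,x_n][x_k]$ which is monic in $x_k$.

The derivations $\de_1,\dots,\de_n$ dual to the $dx_i$ commute, and they act on
\[
M=\Gamma(V,\sK^0)=P_{f_1\cdots f_p}\Big/
\sum_k P_{f_1\cdots\widehat{f_k}\cdots f_p}.
\]
Set $M_0=M$ and $M_k=M/(\de_1M+\dots+\de_kM)$. We claim that, for
$1\le k\le p$, the sequence
\begin{equation}\label{eq.regular}
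0\to M_{k-1}\xrightarrow{\ \de_k\ }M_{k-1}\to M_k\to0
\end{equation}
is exact; only injectivity has to be checked. The ring $R=\K[x_k,\dots,x_n]$
commutes with $\de_1,\dots,\de_{k-1}$, so it acts on $M_{k-1}$. Let
$m\in M_{k-1}$ satisfy $\de_km=0$. Then $\de_k(hm)=(\de_kh)m$ for all $h\in R$,
so the annihilator of $m$ in $R$ is stable under $\de_k$. This annihilator
contains a power of $h_k$, since every element of $M$ is killed by a power of
$J$. That power is monic in $x_k$, say of degree $r$. Differentiating $r$ times
gives $r!\,m=0$, which proves the claim.

For a $\K[\de_1,\dots,\de_n]$-module $L$, let $H^*(L)$ be the cohomology of the
Koszul complex
\[
L\otimes{\bigwedge}^*\langle dx_1,\dots,dx_n\rangle,\qquad
d(l\otimes\alpha)=\sum_i\de_il\otimes dx_i\wedge\alpha .
\]
For $L=M$ this complex is $\Gamma(V,\sK^*)$. Each $\de_k$ acts as zero on
$H^*(L)$, a homotopy being the interior product with the vector dual to $dx_k$.
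Hence the connecting maps $H^{j-1}(M_k)\to H^j(M_{k-1})$ of \eqref{eq.regular}
are surjective. It follows that $H^j(M)$ is a quotient of $H^{j-p}(M_p)$, which
is zero for $j<p$.
\end{proof}

\begin{proposition}\label{prop.tau}
There is a commutative diagram
\[
\xymatrix{
H^1(X,\sK^{p-1})\ar@{=}[r]\ar[d]_{d}&
H^{p+1}_Z(X,\Omega^{p-1}_X)\ar[r]\ar[d]&
H^{p+1}(X,\Omega^{p-1}_X)\ar[d]^{\tau}\\
H^1(X,d\sK^{p-1})\ar[r]^-{\simeq}&
\HH^{2p}_Z(X,\Omega^{<p}_X)\ar[r]&\HH^{2p}(X,\Omega^{<p}_X).}
\]
\end{proposition}

\begin{proof}
The right square is induced by the inclusion of complexes
$\iota\colon\Omega_X^{p-1}[1-p]\to\Omega^{<p}_X$. Since
$\sH^q_Z(\Omega^j_X)=0$ for $q\ne p$, the spectral sequence of the filtration by
degree of forms identifies $\sH_Z^{p+j}(\Omega^{<p}_X)$ with the $j$-th
cohomology sheaf of $\sK^0\to\dots\to\sK^{p-1}$. By Lemma~\ref{lem.exact}, this
sheaf is zero for $j\neq p-1$, while for $j=p-1$ it is mapped isomorphically
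onto $d\sK^{p-1}$ by $d$.

So both the source and the target of $\iota$ have local cohomology sheaves only
in degree $2p-1$, and there $\iota$ induces $d\colon\sK^{p-1}\to d\sK^{p-1}$.
For complexes $\sF^*$ with this property, the local to global spectral sequence
gives a natural isomorphism
$\HH^{2p}_Z(X,\sF^*)=H^1(X,\sH_Z^{2p-1}(\sF^*))$. This yields the left square.
\end{proof}

\section{The cycle class of a deformation}\label{sec.cycle}

Let $W$ be a deformation of $Z$ over $A$ in an open subset $V$. On an affine
open subset where its ideal is generated by $F_1,\dots,F_p$, set
\[
\{W\}=\left[\frac{dF_1}{F_1}\wedge\dots\wedge\frac{dF_p}{F_p}\right]_F .
\]
The next lemma is the usual transformation law for such classes; we include the
proof.

\begin{lemma}\label{lem.welldefined}
This class is independent of the generators $F_1,\dots,F_p$. Hence it defines a
section $\{W\}\in\Gamma(V,\sK^p)\otimes A$.
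\end{lemma}

\begin{proof}
Let $G_1,\dots,G_p$ generate the same ideal in $P\otimes A$, and put
$H=(F_1,\dots,F_p,G_1,\dots,G_p)$. Write $H_i=\sum_kv_{ik}F_k$ with vectors
$v_i\in(P\otimes A)^p$, taking for $v_1,\dots,v_p$ the standard basis. Let
$\omega=dF_1\wedge\dots\wedge dF_p$. The cochain
\[
c_{i_1\dots i_p}=
\frac{\det(v_{i_1},\dots,v_{i_p})\,\omega}{H_{i_1}\cdots H_{i_p}}
\]
is a cocycle of \eqref{eq.cech}, by Cramer's identity
$\sum_s(-1)^s\det(v_{i_0},\dots,\widehat{v_{i_s}},\dots,v_{i_p})\,v_{i_s}=0$.
Restricting it to the subcovers given by $F$ and by $G$, we obtain
\[
\left[\frac{\omega}{F_1\cdots F_p}\right]_F=
\left[\frac{\det(v_{p+1},\dots,v_{2p})\,\omega}{G_1\cdots G_p}\right]_G=
\left[\frac{dG_1\wedge\dots\wedge dG_p}{G_1\cdots G_p}\right]_G.
\]
The last equality holds because the two numerators are congruent modulo the
ideal $(F)=(G)$.
\end{proof}

\begin{proposition}\label{prop.log}
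Let $W,W'$ be deformations of $Z$ over $B$ in an open subset $V$.
\begin{enumerate}
\item The difference $\{W'\}-\{W\}$ lies in
$\Gamma(V,d\sK^{p-1})\otimes\mm_B$.
\item If $W$ and $W'$ have the same restriction to $A$, for a small extension
$B\to A$, then
\[\{W'\}-\{W\}=d\bigl((W'-W)\contr\{Z\}\bigr).\]
\end{enumerate}
\end{proposition}

\begin{proof}
Both assertions are local, so we work in a chart. Let $F_k$ and $G_k$ be
equations of $W$ and $W'$ lifting $f_k$; then $[-]_F=[-]_G=[-]_f$. Since
$G_k/F_k\equiv1$ modulo the nilpotent ideal $\mm_B$, the logarithm
\[
u_k=\log(G_k/F_k)\in P_{f_1\cdots f_p}\otimes\mm_B
\]
is a finite sum, and $du_k=dG_k/G_k-dF_k/F_k$. Changing one factor at a time,
and using that logarithmic differentials are closed, we get
\begin{multline}\label{eq.log}
\frac{dG_1}{G_1}\wedge\dots\wedge\frac{dG_p}{G_p}-
\frac{dF_1}{F_1}\wedge\dots\wedge\frac{dF_p}{F_p}\\
=d\left(\sum_{k=1}^p(-1)^{k-1}u_k\,
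\frac{dG_1}{G_1}\wedge\dots\wedge\frac{dG_{k-1}}{G_{k-1}}\wedge
\frac{dF_{k+1}}{F_{k+1}}\wedge\dots\wedge\frac{dF_p}{F_p}\right).
\end{multline}
Applying $[-]_f$ proves (1).

In case (2) we may take $G_k=F_k+g_k$ with $g_k\in P\otimes I$, where $I$ is the
kernel of $B\to A$. Since $\mm_BI=0$, we have $u_k=g_k/f_k$, and in the factors
multiplying $u_k$ we may replace every $F_i$ and $G_i$ by $f_i$. The sum in
\eqref{eq.log} then becomes the sum in \eqref{eq.contraction}.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

By Proposition~\ref{prop.tau} and the definition of $\pi$, the map $\tau\pi$
factors through the map
\[
\sigma\colon H^1(Z,N_{Z|X})\to H^1(X,d\sK^{p-1})\simeq
\HH^{2p}_Z(X,\Omega^{<p}_X)
\]
induced by the morphism of sheaves $\nu\mapsto d(\nu\contr\{Z\})$. The Main
Theorem is therefore a consequence of the following version with supports.

\begin{theorem}
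For every small extension $B\to A$ with kernel $I$ and every deformation $Z_A$
of $Z$ in $X$ over $A$, we have
$(\sigma\otimes\mathrm{Id}_I)(\ob(Z_A,B))=0$.
\end{theorem}

\begin{proof}
Choose charts $V_i$ and local extensions $W_i$ of $Z_A$ as in \eqref{eq.ob}.
Proposition~\ref{prop.log}(1), applied to $W_i$ and the trivial deformation
$(Z\cap V_i)\times\Spec B$, gives
\[
b_i:=\{W_i\}-\{Z\}\otimes1\in\Gamma(V_i,d\sK^{p-1})\otimes B.
\]
By Proposition~\ref{prop.log}(2), on $V_i\cap V_j$ we have
\[
b_j-b_i=d(\nu_{ij}\contr\{Z\}).
\]
Choose a $\K$-linear projection $B\to I$ and apply it to this equality. The
right hand side has coefficients in $I$, so it is unchanged. The left hand side
becomes the coboundary of a $0$-cochain with values in $d\sK^{p-1}\otimes I$.
Hence the cocycle $d(\nu_{ij}\contr\{Z\})$, which represents
$(\sigma\otimes\mathrm{Id}_I)(\ob(Z_A,B))$, has trivial class.
\end{proof}

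\begin{remark}
The proof of Proposition~\ref{prop.tau} also gives
$\Gamma(X,d\sK^{p-1})=\HH^{2p-1}_Z(X,\Omega^{<p}_X)$. Thus
$Z_A\mapsto\{Z_A\}-\{Z\}\otimes 1$ is a morphism from the functor of embedded
deformations of $Z$ to the unobstructed functor
$A\mapsto\HH^{2p-1}_Z(X,\Omega^{<p}_X)\otimes\mm_A$. It plays the role of the
infinitesimal Abel--Jacobi map of \cite{BF,IM,Pr}. No higher homotopies are
needed to construct it or to follow obstructions through it, because with
supports in $Z$ the truncated de Rham complex reduces to a single sheaf.
\end{remark}

\end{document}
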